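\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vs}{\mathsf{s}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vo}{\mathsf{o}}
\newcommand{\vt}{\mathsf{t}}

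\begin{document}

\title[Monomial algebras on rational threefolds]{Realizing monomial algebras on rational threefolds via uniserial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Orlov, the derived category of a finite-dimensional quiver algebra of finite global dimension is an admissible subcategory of the derived category of a smooth projective variety, whose dimension depends on the algebra. We prove that for monomial algebras dimension three is always enough, whatever the length of the relations and the global dimension. The bound is optimal, and the variety is a blow-up of $\bP^3$ in points and rational curves. The proof assembles the uniserial modules of the algebra into a two-dimensional complex of squares which resolves the diagonal. It also applies to partially wrapped Fukaya categories of graded surfaces, and it shows that monomial algebras of finite global dimension have diagonal dimension at most two.
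\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many triangulated categories from representation theory also occur in algebraic geometry, as pieces of derived categories of coherent sheaves. Orlov \cite{Orlov16} showed that this is a general phenomenon: if $A=kQ/I$ is a finite-dimensional algebra of finite global dimension, then $D^b(A)$ is an admissible subcategory of $D^b(X)$ for some smooth projective variety $X$. The least possible dimension of $X$ is the \emph{geometric dimension} $\gdim A$, in the terminology of Kuznetsov \cite{Kuznetsov16}.

Determining this number is difficult. Orlov's variety is a tower of projective bundles, and its dimension grows with the algebra. Small realizations are known for particular algebras \cite{Kuznetsov13,Orlov15,BR}. On the other hand, Belmans and Raedschelders \cite{BR} found numerical obstructions which prevent most algebras, and even most path algebras, from being realized on a surface. No dimension works for all algebras, since the Beilinson algebra of $\bP^n$ has geometric dimension $n$. This leaves the problem of deciding whether the geometric dimension is bounded on the standard classes of representation theory, such as path algebras, Nakayama algebras, gentle algebras and string algebras, and of finding the best bound.

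In this paper we solve this problem for \emph{monomial algebras}, that is, for algebras whose relations are paths. This class contains all of those just listed.

\begin{theoremA}[Theorem \ref{thm:main}]
Let $A$ be a finite-dimensional monomial algebra over an infinite field. There exist a threefold $X$, obtained from $\bP^3$ by blowing up points and smooth rational curves, and a fully faithful functor $\per A\to D^b(X)$.

If $A$ has finite global dimension, then the image is admissible, and so $\gdim A\leq 3$. Equality holds whenever the Cartan matrix $C$ of $A$ satisfies $\rank(C-C^T)>2$.
\end{theoremA}

The main ingredient is a resolution of the diagonal whose length does not depend on the algebra. Each non-zero path $x$ defines a uniserial module. Removing the first arrow of $x$, its last arrow, or both, gives a commutative square of uniserial modules. We glue these squares to a cell complex of dimension two, and prove that $A$ is the derived endomorphism algebra of the resulting diagram (Theorem \ref{thm:squares}). This embeds $\per A$ in the derived category of a poset with three layers. We then realize every such poset by line bundles, curves and points on a blow-up of $\bP^3$ (Theorem \ref{thm:poset}).

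For gentle algebras the construction can accommodate an arbitrary grading. Through the description of Fukaya categories of surfaces in \cite{HKK,LP}, this gives the following.

\begin{theoremB}[Corollary \ref{cor:fukaya}]
Consider a compact connected oriented surface with non-empty boundary, with a line field and with at least one stop on each boundary component. Its partially wrapped Fukaya category is an admissible subcategory of the derived category of a smooth projective rational threefold.
\end{theoremB}

We give two further applications. Monomial algebras of finite global dimension have diagonal dimension at most two (Corollary \ref{cor:diagonal}). Moreover, every algebra with an acyclic quiver is a flat deformation of an algebra realized on a threefold (Corollary \ref{cor:degeneration}). For these algebras, therefore, the obstructions of \cite{BR} have no deformation-invariant analogue in dimension three.

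Two ideas that we use come from earlier work. For a single path, our diagram of squares is the diagram of subquotients of a filtered object from Waldhausen's $S$-construction \cite{Waldhausen}; Dyckerhoff and Kapranov \cite{DK} glue such diagrams to construct Fukaya categories of surfaces. Here the diagrams are glued along all common subpaths, which is what allows relations of any length. The idea of realizing a quiver by successively blowing up intersecting rational curves in $\bP^3$ appears in Kuznetsov's treatment of Bondal's quiver \cite{Kuznetsov13}. We do not determine which monomial algebras with $\rank(C-C^T)\leq 2$ can be realized on a surface, and we treat non-trivial gradings only for gentle algebras.

The paper is organized as follows. Section \ref{sec:diagrams} contains a criterion for a diagram of modules to define a fully faithful functor. The complex of squares is studied in Section \ref{sec:squares}, and the threefolds are built in Section \ref{sec:threefolds}. Theorem A is proved in Section \ref{sec:main} and Theorem B in Section \ref{sec:gentle}. The applications are given in Section \ref{sec:applications}, and Section \ref{sec:examples} contains examples.

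\section*{Conventions}

The base field $k$ is infinite, of any characteristic. Varieties are smooth, projective and geometrically connected. Algebras are finite-dimensional, and are given by a quiver with an admissible ideal; $J$ is the ideal generated by the arrows. Paths are composed from left to right, and maps from right to left. A graded algebra is viewed as a dg algebra with zero differential, and the usual Koszul signs are understood. We write $\per A$ for the category of perfect complexes of left $A$-modules. Posets are finite, and $D^b(P)$ is the bounded derived category of functors from the poset $P$ to finite-dimensional vector spaces.

\section{Diagrams of modules over posets}\label{sec:diagrams}

\subsection{Resolving diagrams}

Let $A$ be a graded algebra and let $P$ be a poset. A \emph{diagram} on $P$ is a functor $F$ from $P$ to finite-dimensional dg right $A$-modules. For $p\leq q$, we write $F_{pq}:F(p)\to F(q)$ for the structure map. Outside Section \ref{sec:gentle}, the algebra and the modules will be concentrated in degree zero. Put
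\[
C^r(P,F)=\prod_{p_0<\dots<p_r}\Hom_k\big(F(p_0),F(p_r)\big),
\]
with the differential
\begin{align*}
(d\varphi)(p_0,\dots,p_{r+1})={}&\varphi(p_1,\dots,p_{r+1})F_{p_0p_1}+\sum_{i=1}^r(-1)^i\varphi(p_0,\dots,\widehat{p_i},\dots,p_{r+1})\\
&+(-1)^{r+1}F_{p_rp_{r+1}}\varphi(p_0,\dots,p_r),
\end{align*}
and let $C(P,F)$ be the total complex. It is a complex of $A$-bimodules. Letting $A$ act on each $F(p)$ defines a morphism of complexes of bimodules
\[
\rho:A\longrightarrow C(P,F).
\]

\begin{definition}
The diagram $F$ is \emph{resolving} if $\rho$ is a quasi-isomorphism.
\end{definition}

\begin{lemma}\label{lem:criterion}
If $F$ is resolving, then $F\otimes^L_A-:\per A\to D^b(P)$ is fully faithful.
\end{lemma}

\begin{proof}
The functor sends $A$ to $F$. The bar resolution of $F$ over the incidence algebra of $P$ shows that $C(P,F)$ computes $\RHom_P(F,F)$, and the map induced by the functor on the graded endomorphisms of $A$ is $H^*(\rho)$. It is bijective, and $A$ generates $\per A$.
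\end{proof}

For a subposet $P'$ of $P$, restriction of cochains gives a surjection $C(P,F)\to C(P',F)$ which commutes with $\rho$.

\begin{lemma}\label{lem:removal}
Let $p\in P$. The restriction $C(P,F)\to C(P\setminus\{p\},F)$ is a quasi-isomorphism in each of the following cases:
\begin{enumerate}
\item $p$ is maximal and $F(p)$ is acyclic;
\item $p$ is maximal and $\hocolim_{q<p}F(q)\to F(p)$ is a quasi-isomorphism;
\item $p$ is minimal and $F(p)\to\holim_{q>p}F(q)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $p$ is maximal. The kernel consists of the cochains supported on chains ending in $p$. Compute the homotopy colimit by its standard complex $\bigoplus_{q_0<\dots<q_r<p}F(q_0)[r]$. Then the kernel is $\Hom_k(N,F(p))$, where $N$ is the cone of the map in (2). This proves (1) and (2), and (3) is dual to (2).
\end{proof}

\subsection{Layered posets}

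\begin{definition}
A \emph{layered poset} is a poset with a partition $P=P_0\sqcup P_1\sqcup P_2$ such that $p<q$, with $p\in P_i$ and $q\in P_j$, implies $i<j$. It is \emph{complete} if $u<w$ for all $u\in P_0$ and $w\in P_2$.
\end{definition}

\begin{lemma}\label{lem:complete}
If $A$ has a resolving diagram on a layered poset, then it has one on a complete layered poset.
\end{lemma}

\begin{proof}
Suppose that $u\in P_0$ and $w\in P_2$ are incomparable. Add an element $v$ to $P_1$, together with the relations $u<v<w$. Extend $F$ by $F(v)=0$ and $F_{uw}=0$. This is a functor, since no other element lies between $u$ and $w$. The only new chains with non-zero coefficients are $u<w$ and $u<v<w$. Both contribute $\Hom_k(F(u),F(w))$, and the differential between them is the identity up to sign. Hence the restriction to the old chains has an acyclic kernel. We repeat this for every incomparable pair $(u,w)$.
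\end{proof}

\section{The square complex of a monomial algebra}\label{sec:squares}

In this section $A=kQ/I$ is a monomial algebra, and we assume that $Q$ has no loops. Loops will be dealt with in Lemma \ref{lem:loops}. Let $B$ be the basis of $A$ formed by the paths which are not in $I$, including the trivial paths. It is closed under taking subpaths.

\subsection{Uniserial modules and squares}

Let $x=a_1\cdots a_n\in B$. The right module $M_x$ has a basis $m_0,\dots,m_n$, where $m_j$ lies at the vertex reached by $x$ after $j$ arrows. The action is given by $m_{j-1}a_j=m_j$, and every other product of a basis vector and an arrow is zero. Only subpaths of $x$ act non-trivially, so $M_x$ is an $A$-module.

Assume that $n\geq 1$. Let ${}^-x$ and $x^-$ be the paths obtained from $x$ by removing its first and its last arrow, respectively. If $n\geq 2$, let $x^\circ$ be obtained by removing both. If $n=1$, let $x^\circ$ be a new symbol, and put $M_{x^\circ}=0$. We have a commutative square
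\begin{equation}\label{eq:square}
\begin{CD}
M_{{}^-x} @>>> M_x\\
@VVV @VVV\\
M_{x^\circ} @>>> M_{x^-}
\end{CD}
\end{equation}
whose horizontal maps are the inclusions of the radicals, and whose vertical maps are the quotients by the socles.

\begin{definition}
The \emph{square complex} of $A$ is the cell complex with oriented edges which is built in the following stages.
\begin{itemize}
\item At stage $0$, take a vertex for each trivial path. For each arrow $a$, add a vertex $a^\circ$ and two edges ${}^-a\to a^\circ\to a^-$.
\item At stage $n\geq 1$, for each $x\in B$ of length $n$, add a vertex $x$ and two edges ${}^-x\to x\to x^-$. Then attach a square along these two edges and the two edges ${}^-x\to x^\circ\to x^-$ from stage $n-1$.
\end{itemize}
\end{definition}

For $n\geq 2$, the two old edges are the second edge added for ${}^-x$ and the first edge added for $x^-$. The four corners of each square are distinct. Indeed, by considering lengths, only ${}^-x$ and $x^-$ could coincide; but they start at the two ends of $a_1$, which is not a loop.

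Let $P_A$ be the poset of cells, ordered by inclusion of closures. It is layered by dimension. Each cell $\sigma$ has a \emph{last vertex} $\ell(\sigma)$: this is the cell itself for a vertex, the target for an edge, and $x^-$ for the square of $x$. Put
\[
F_A(\sigma)=M_{\ell(\sigma)}.
\]
If $\sigma\leq\tau$, the map $F_A(\sigma)\to F_A(\tau)$ is the composite of the maps of \eqref{eq:square} along an oriented path from $\ell(\sigma)$ to $\ell(\tau)$ in the closure of $\tau$. Since the squares commute, $F_A$ is a diagram on $P_A$.

\subsection{The resolution of the diagonal}

The aim of this subsection is to prove the following.

\begin{theorem}\label{thm:squares}
The diagram $F_A$ is resolving.
\end{theorem}

We first compute the contribution of one square. Fix $x\in B$ of length $n\geq 1$, and name the corners of its square $\vs={}^-x$, $\vx=x$, $\vo=x^\circ$ and $\vt=x^-$. The poset $\Sigma$ of the nine cells of the closed square is the disjoint union of
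\[
L=\{\vs,\ \vs\vo,\ \vo,\ \vo\vt,\ \vt\}\qquad\text{and}\qquad N=\{\vx,\ \vs\vx,\ \vx\vt,\ \square\},
\]
the old cells and the new cells. Let $K_x$ be the kernel of $C(\Sigma,F_A)\to C(L,F_A)$. It consists of the cochains supported on chains whose last element is in $N$.

\begin{lemma}\label{lem:onesquare}
The cohomology of $K_x$ is one-dimensional, and it is spanned by the $0$-cochain given by the action of the path $x$.
\end{lemma}

\begin{proof}
Identify the bases of the modules in \eqref{eq:square} with subsets of $\{m_0,\dots,m_n\}$. As a diagram of vector spaces on $\Sigma$, we have $F_A=\bigoplus_{j=0}^n k_{U_j}$. Here $U_j$ is the set of cells whose module contains $m_j$, and $k_U$ has value $k$ on $U$, with identity maps, and value $0$ elsewhere. Explicitly,
\[
U_0=N\cup\{\vt,\ \vo\vt\},\qquad U_j=\Sigma\quad(0<j<n),\qquad U_n=\{\vs,\ \vx,\ \vs\vx\}.
\]
Thus $K_x=\bigoplus_{i,j}K_{ij}$, where $K_{ij}$ has a basis indexed by the chains which start in $U_i$ and end in $U_j\cap N$. Its differential is the simplicial coboundary, with all other chains omitted.

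\smallskip
\noindent\emph{Case 1: $j<n$.} Then $N\subset U_j$. For an upward closed subset $U$ of $\Sigma$, let $R(U)$ be the relative cochain complex of the order complexes of the pair $(U,U\cap L)$. If $U$ is non-empty, it has the greatest element $\square$. So $R(U)$ is acyclic as soon as $U\cap L$ is contractible. This applies to the three upward closed sets $\Sigma$, $U_0$ and $\Sigma\setminus U_n$, whose intersections with $L$ are the intervals
\[
L,\qquad\{\vo\vt,\ \vt\},\qquad\{\vs\vo,\ \vo,\ \vo\vt,\ \vt\}.
\]
Now $K_{ij}=R(U_i)$ for $i<n$, and $K_{nj}$ is the kernel of the surjection $R(\Sigma)\to R(\Sigma\setminus U_n)$. Hence $K_{ij}$ is acyclic for all $i$.

\smallskip
\noindent\emph{Case 2: $j=n$ and $i>0$.} The chains are $(\vx)$, $(\vs\vx)$, $(\vx<\vs\vx)$ and $(\vs<\vs\vx)$. The differential sends the pair of values $(\lambda,\mu)$ on the first two chains to $(\mu-\lambda,\mu)$. It is bijective.

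\smallskip
\noindent\emph{Case 3: $j=n$ and $i=0$.} The chain $(\vs<\vs\vx)$ is now missing, and the differential is $(\lambda,\mu)\mapsto\mu-\lambda$. The cohomology is spanned by the cochain which is the elementary map $m_0\mapsto m_n$ on the cells $\vx$ and $\vs\vx$, and zero on the others. This is the action of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Let $P^{(n)}\subset P_A$ be the set of cells present after stage $n$. Their modules are annihilated by $J^{n+1}$, so $\rho$ induces maps
\[
\rho_n:A/J^{n+1}\longrightarrow C(P^{(n)},F_A).
\]
We prove by induction that they are quasi-isomorphisms. For large $n$, this is the theorem.

The vertices of the trivial paths carry the simple modules, and the complex of the subposet that they form is $A/J$. Adding the cells $a^\circ$ and ${}^-a\to a^\circ$ does not change the cohomology, by Lemma \ref{lem:removal}(1). Neither does adding $a^\circ\to a^-$, by Lemma \ref{lem:removal}(2). This settles the case $n=0$.

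Let $n\geq 1$. The new cells of two different paths of length $n$ are incomparable. We therefore have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>J^n/J^{n+1}@>>>A/J^{n+1}@>>>A/J^n@>>>0\\
@. @VVV @VV{\rho_n}V @VV{\rho_{n-1}}V @.\\
0@>>>\bigoplus_x K_x@>>>C(P^{(n)},F_A)@>>>C(P^{(n-1)},F_A)@>>>0,
\end{CD}
\]
where $x$ runs through the paths of length $n$ in $B$. These paths form a basis of $J^n/J^{n+1}$. Such a path $x$ acts as zero on $M_y$ for every other path $y$ of length at most $n$, so it is mapped into $K_x$. By Lemma \ref{lem:onesquare}, the left vertical map is a quasi-isomorphism. Hence so is $\rho_n$.
\end{proof}

\section{Layered posets on threefolds}\label{sec:threefolds}

This section is independent of the previous one. Its main result is the following.

\begin{theorem}\label{thm:poset}
Let $P$ be a complete layered poset. There is a threefold $X$, obtained from $\bP^3$ by blowing up $k$-points and curves isomorphic to $\bP^1$, with a fully faithful functor $D^b(P)\to D^b(X)$.
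\end{theorem}

\subsection{Construction of the threefold}

We start with a general position statement.

\begin{lemma}\label{lem:curves}
Let $Y\subset\bP^3(k)$ be a finite set, let $Z\subset\bP^3$ be a closed subset of dimension at most one, and fix finitely many tangent directions at the points of $Y$. There is a closed embedding $\bP^1\to\bP^3$ whose image contains $Y$, meets $Z$ only in points of $Y$, and has none of the given tangent directions.
\end{lemma}

\begin{proof}
Choose distinct points $t_y\in\bP^1(k)$ for $y\in Y$, and an integer $d\geq 2|Y|+3$. Let $V$ be the vector space of quadruples $\phi$ of binary forms of degree $d$ such that $\phi(t_y)$ lies on the line $y$ for all $y$. Subject to this condition, the $1$-jets of $\phi$ at the $t_y$ and at any two further points can be prescribed freely.

Fix two further points $t\neq t'$. The condition that $\phi(t)$ is zero or lies on the cone over $Z\cup Y$ has codimension at least $2$ in $V$. The conditions $\phi(t)\wedge\phi'(t)=0$ and $\phi(t)\wedge\phi(t')=0$ have codimension $3$. As $t$ and $t'$ vary, each of these conditions sweeps out a subset of positive codimension. The conditions that $\phi$ vanishes, is ramified, or has a forbidden tangent at some $t_y$ also have positive codimension. Since $k$ is infinite, some $\phi\in V$ avoids all of them.
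\end{proof}

Let $P$ be a complete layered poset. The letters $u$, $v$ and $w$ will denote elements of $P_0$, $P_1$ and $P_2$, respectively. Using Lemma \ref{lem:curves} repeatedly, choose in $\bP^3$:
\begin{itemize}
\item distinct $k$-points $y_w$;
\item curves $Z_v\cong\bP^1$ with $y_w\in Z_v$ if and only if $v<w$, which meet one another only at the points $y_w$, with distinct tangents;
\item pairwise disjoint curves $\Gamma_u\cong\bP^1$ which avoid the points $y_w$, such that $\Gamma_u\cap Z_v$ is empty if $u<v$, and is one reduced point otherwise.
\end{itemize}
We perform three blow-ups
\[
X\xrightarrow{\ g\ }X_2\xrightarrow{\ f\ }X_1\longrightarrow\bP^3,\qquad\text{and put }\pi=fg.
\]
The threefold $X_1$ is the blow-up of the curves $\Gamma_u$, with exceptional divisors $G_u$. We keep the notation $Z_v$ for the strict transform in $X_1$, and we put $Z_w=\{y_w\}\subset X_1$. Thus $G_u$ is disjoint from $Z_v$ if $u<v$, and $G_u\cdot Z_v=1$ otherwise. The map $f$ is the blow-up of the points $y_w$, with exceptional divisors $E_w$. The strict transforms $\widetilde Z_v\subset X_2$ are pairwise disjoint, and $g$ is their blow-up, with exceptional divisors $E_v$. We use the same letter for a divisor and for its pull-back. On $X$, define
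\[
D_w=E_w,\qquad D_v=E_v+\sum_{w>v}E_w.
\]

We will use a standard fact. If $h$ is the blow-up of a smooth variety along a smooth centre of codimension at least two, and if $E$ and $E'$ are the exceptional divisors over two disjoint, possibly empty, unions $W$ and $W'$ of components of the centre, then
\begin{equation}\label{eq:blowup}
Rh_*\cO(E'-E)=\cI_W.
\end{equation}

\begin{lemma}\label{lem:push}
For $p,q\in P_1\cup P_2$, we have $R\pi_*\cO(D_p)=\cO_{X_1}$, $R\pi_*\cO(-D_q)=\cI_{Z_q}$, and
\[
R\pi_*\cO(D_p-D_q)=\begin{cases}\cO_{X_1}&\text{if }p\leq q,\\ \cI_{Z_q}&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
In each of these divisors, the part supported on the $E_w$ is the pull-back of a divisor $H$ on $X_2$ with coefficients in $\{-1,0,1\}$. Let $Y$ be the set of points $y_w$ for which the coefficient is $-1$. By \eqref{eq:blowup}, we have $Rf_*\cO(H)=\cI_Y$.

Suppose that no $E_v$ has coefficient $-1$. Then the direct image on $X_2$ is $\cO(H)$, and the direct image on $X_1$ is $\cI_Y$. This proves the formula for $D_p$, and the other formulas when $q\in P_2$ or $p=q$.

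In the remaining cases $q=v$, and the direct image on $X_2$ is $\cI_{\widetilde Z_v}(H)$. Here $Y\subset Z_v$, and the $E_w$ with coefficient $1$ in $H$ do not meet $\widetilde Z_v$. Apply $Rf_*$ to the sequence
\[
0\longrightarrow\cI_{\widetilde Z_v}(H)\longrightarrow\cO(H)\longrightarrow\cO_{\widetilde Z_v}(H)\longrightarrow 0.
\]
The second map becomes the restriction $\cI_Y\to\cO_{Z_v}(-Y)$, which is surjective with kernel $\cI_{Z_v}$.
\end{proof}

\subsection{The exceptional collection}

Define sheaves on $X$ by
\[
\cE_u=\cO_X(G_u),\qquad\cE_v=\cO_{D_v},\qquad\cE_w=\cO_{D_w}.
\]

\begin{lemma}\label{lem:homs}
For $p,q\in P$, the complex $\RHom(\cE_p,\cE_q)$ is $k$, in degree zero, if $p\leq q$, and it is zero otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:push}, for $p\in P_1\cup P_2$ we have
\[
R\pi_*\cO_{D_p}=\cO_{Z_p}\qquad\text{and}\qquad R\pi_*\cO_{D_p}(D_p)=0.
\]
The structure sheaves of $\bP^3$, $X_1$, $\Gamma_u$ and $Z_p$ all have cohomology $k$. Hence $\cI_{\Gamma_u}$ and $\cI_{Z_p}$ have no cohomology. We distinguish four cases.

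\smallskip
\noindent\emph{Case 1: $p,q\in P_0$.} If $p=q$, we get $R\Gamma(\cO_X)=k$. Otherwise \eqref{eq:blowup} gives $R\Gamma(\bP^3,\cI_{\Gamma_p})=0$.

\smallskip
\noindent\emph{Case 2: $p\in P_0$ and $q\notin P_0$.} We get $R\Gamma(Z_q,\cO(-G_p))$. This is $k$ if $p<q$. Since $P$ is complete, the only other possibility is that $q\in P_1$ and $G_p\cdot Z_q=1$, which gives $R\Gamma(\bP^1,\cO(-1))=0$.

\smallskip
\noindent\emph{Case 3: $p\notin P_0$ and $q\in P_0$.} For every line bundle $\mathcal L$ on $X_1$, we have
\[
\RHom(\cO_{D_p},\pi^*\mathcal L)=R\Gamma\big(\cO_{D_p}(D_p)\otimes\pi^*\mathcal L\big)[-1]=0.
\]

\smallskip
\noindent\emph{Case 4: $p,q\notin P_0$.} We know that $\RHom(\cO_{D_p},\cO_X)=0$ and that $\RHom(\cO_X,\cO(-D_q))=0$. The exact sequences defining $\cO_{D_q}$ and $\cO_{D_p}$ then give
\[
\RHom(\cO_{D_p},\cO_{D_q})\cong\RHom(\cO_{D_p},\cO(-D_q))[1]\cong R\Gamma(\cO(D_p-D_q)),
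\]
and we conclude by Lemma \ref{lem:push}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
We exhibit generators of the morphism spaces of Lemma \ref{lem:homs} which are closed under composition. If $v<w$, then $D_w\subset D_v$, and we take the restriction $\cO_{D_v}\to\cO_{D_w}$. If $u<q$, then $G_u$ is disjoint from $D_q$. So the canonical section of $\cO(G_u)$ trivializes it near $D_q$, and we take the map $\cO(G_u)\to\cO_{D_q}$ which sends this section to $1$. For $u<v<w$, the composite $\cE_u\to\cE_v\to\cE_w$ is again the chosen map.

The $\cE_p$ therefore form a strong exceptional collection, with the same morphisms and compositions as the indecomposable projective representations of $P^{\mathrm{op}}$. By \cite{Bondal}, they generate a full subcategory equivalent to $D^b(P^{\mathrm{op}})$. The opposite of a complete layered poset is complete layered, so the theorem follows by applying the construction to $P^{\mathrm{op}}$.
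\end{proof}

\section{The geometric dimension of monomial algebras}\label{sec:main}

We now combine the two constructions.

\begin{theorem}\label{thm:main}
Let $A$ be a monomial algebra, with Cartan matrix $C$.
\begin{enumerate}
\item There is a fully faithful functor $\per A\to D^b(X)$, where $X$ is obtained from $\bP^3$ by blowing up $k$-points and curves isomorphic to $\bP^1$.
\item If $A$ has finite global dimension, then its image is admissible, and $\gdim A\leq 3$.
\item If moreover $\rank(C-C^T)>2$, then $\gdim A=3$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:loops}
Every monomial algebra $A$ is isomorphic to $eA'e$, where $A'$ is a monomial algebra without loops and $e$ is an idempotent.
\end{lemma}

\begin{proof}
Replace each arrow $a$ by a path $a'a''$ through a new vertex, and make the same substitution in the relations. The resulting monomial algebra $A'$ is finite-dimensional, since each long path contains the image of a long path of $Q$. The paths between old vertices are the images of the paths of $Q$, and such an image contains a relation exactly when the original path does. We take for $e$ the sum of the old vertices.
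\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Write $A=eA'e$ as in Lemma \ref{lem:loops}. The functor $A'e\otimes^L_A-:\per A\to\per A'$ is fully faithful. By Theorem \ref{thm:squares} and Lemma \ref{lem:complete}, the algebra $A'$ has a resolving diagram on a complete layered poset $P$. Lemma \ref{lem:criterion} and Theorem \ref{thm:poset} give fully faithful functors
\[
\per A'\longrightarrow D^b(P)\longrightarrow D^b(X).
\]

(2) In this case $\per A=D^b(A)$. This category is saturated, so its image under a fully faithful functor to $D^b(X)$ is admissible \cite{BK}.

(3) This is an obstruction of Belmans and Raedschelders \cite{BR}, whose proof we recall. On a variety of dimension at most two, the Riemann--Roch theorem gives
\[
\chi(E,E')-\chi(E',E)=\rank(E)\,\delta(E')-\rank(E')\,\delta(E),
\]
where $\delta=-K\cdot c_1$ on a surface, $\delta=2\deg$ on a curve, and $\delta=0$ on a point. This form has rank at most two. On the images of the indecomposable projective modules under a fully faithful functor, its matrix is $\pm(C-C^T)$.
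\end{proof}

\section{Graded gentle algebras and Fukaya categories}\label{sec:gentle}

For a graded monomial algebra, the modules $M_x$ cannot in general be graded so that all the maps in \eqref{eq:square} have degree zero. For gentle algebras the difficulty only occurs at the simple modules, where it can be repaired. We use one property of these algebras: the relations are quadratic, and each arrow has at most one non-zero extension by an arrow on either side. In a finite-dimensional gentle algebra, every non-trivial path in $B$ is therefore a subpath of exactly one maximal path in $B$, in exactly one position.

\begin{theorem}\label{thm:gentle}
Let $A$ be a finite-dimensional gentle algebra whose arrows are given arbitrary degrees in $\mathbb Z$. Then there is a fully faithful functor $\per A\to D^b(X)$, with $X$ as in Theorem \ref{thm:main}(1).
\end{theorem}

\begin{lemma}\label{lem:shift}
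Let $F$ be a diagram on a layered poset $P$, let $u\in P_0$, and let $\varepsilon\in\{0,1\}$. Then $F$ extends to a layered poset $P'\supset P$ with a new element $u'\in P'_0$, such that $F(u')=F(u)[\varepsilon]$ and $C(P',F)\to C(P,F)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $M=F(u)$. We add elements one at a time and apply Lemma \ref{lem:removal}. If $\varepsilon=0$, add $v>u$ in layer $1$ and then $u'<v$ in layer $0$, with value $M$ and identity maps. Cases (2) and (3) of the lemma apply.

Let $\varepsilon=1$, and let $T$ be the cone of the identity of $M$. First add $z,z'>u$ in layer $1$, with value $T$ and with the inclusions $M\to T$. Case (1) applies. Next add $w>z,z'$ in layer $2$, with value $M[1]$. We let $F_{zw}$ be the projection $T\to M[1]$, and we put $F_{z'w}=0$, so that both composites from $u$ to $w$ vanish. The homotopy colimit below $w$ is the pushout $T\oplus_MT$. It maps onto $M[1]$ with acyclic kernel $T$, so case (2) applies. Finally add $v<w$ in layer $1$ and then $u'<v$ in layer $0$, with value $M[1]$ and identity maps. Case (3) applies to both.
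\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gentle}]
A \emph{position} is a pair $(\omega,l)$, where $\omega$ is a non-trivial maximal path in $B$ and $l$ lies between $0$ and the length of $\omega$. Its \emph{vertex} and its \emph{degree} are the endpoint and the degree of the initial subpath of $\omega$ of length $l$. If $x\in B$ is non-trivial, then the basis vectors of $M_x$ correspond to consecutive positions on a unique $\omega$. We give them the degrees of these positions. This makes $M_x$ a graded $A$-module.

We modify stage $0$ of the square complex. For each vertex $e$ of $Q$, start with a single element carrying the simple module at $e$, placed in a sufficiently large degree. Apply Lemma \ref{lem:shift} repeatedly, so as to obtain a separate element of layer $0$ for each position with vertex $e$, carrying the simple module in the degree of that position. Let $P'$ be the disjoint union of the resulting posets. All its modules are annihilated by $J$, and $A/J\to C(P',F)$ is a quasi-isomorphism.

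Now attach the cells of the non-trivial paths as in Section \ref{sec:squares}, including the cells of stage $0$ associated with the arrows. Whenever a trivial subpath occurs as a corner, use the element of $P'$ given by its position. The corners of each square are distinct, even if $Q$ has loops, and all the maps in \eqref{eq:square} have degree zero. The proof of Lemma \ref{lem:onesquare} is unchanged, except that each $K_{ij}$ is shifted by the difference of the degrees of $m_j$ and $m_i$. The induction in the proof of Theorem \ref{thm:squares} then shows that the diagram is resolving. We conclude by Lemmas \ref{lem:complete} and \ref{lem:criterion} and Theorem \ref{thm:poset}.
\end{proof}

\begin{corollary}\label{cor:fukaya}
Let $S$ be a compact connected oriented surface with non-empty boundary, with a line field and with at least one stop on each boundary component. Then its partially wrapped Fukaya category is an admissible subcategory of $D^b(X)$ for a smooth projective rational threefold $X$.
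\end{corollary}

\begin{proof}
By \cite{HKK,LP}, this category is $\per A$ for a graded gentle algebra $A$ which is finite-dimensional and homologically smooth. Apply Theorem \ref{thm:gentle}. The perfect derived category of a smooth and proper dg algebra is saturated \cite{Orlov16}, so the image is admissible.
\end{proof}

\section{Further applications}\label{sec:applications}

\subsection{The diagonal dimension}

Let $A$ have finite global dimension. Its \emph{diagonal dimension} \cite{BF,EL} is the least $d$ such that the bimodule $A$ can be obtained from an external product $G\otimes_kG'$ of perfect complexes using shifts, finite sums, summands and at most $d$ cones. The minimal projective bimodule resolution bounds it by the global dimension. For monomial algebras there is a uniform bound.

\begin{corollary}\label{cor:diagonal}
For every monomial algebra $A$, there is an exact sequence of bimodules
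\[
0\longrightarrow A\longrightarrow C^0\longrightarrow C^1\longrightarrow C^2\longrightarrow 0
\]
in which each $C^r$ is a finite sum of tensor products over $k$ of a left and a right finite-dimensional module. In particular, if $A$ has finite global dimension, then its diagonal dimension is at most two.
\end{corollary}

\begin{proof}
If there are no loops, this is Theorem \ref{thm:squares}, since $\Hom_k(M,M')=M^*\otimes_kM'$. In general, write $A=eA'e$ as in Lemma \ref{lem:loops}, and multiply the sequence of $A'$ by $e$ on both sides.
\end{proof}

\subsection{Degenerations}

Combining Theorem \ref{thm:main} with the usual degeneration to an initial ideal gives the following.

\begin{corollary}\label{cor:degeneration}
Let $\Lambda=kQ/I$, where $Q$ has no oriented cycles. There is a flat family of algebras $(\Lambda_t)_{t\in\mathbb A^1}$ of finite global dimension such that $\Lambda_t\cong\Lambda$ for all $t\in k^*$ and $\gdim\Lambda_0\leq 3$.
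\end{corollary}

\begin{proof}
Let $\mathbb G_m$ act on $kQ$ by giving the arrows distinct powers of $2$ as weights. Since $Q$ has no oriented cycles, a non-trivial path uses each arrow at most once and is determined by its set of arrows. So distinct non-trivial paths have distinct weights. Let $I_0$ be the limit, as $t\to 0$, of $I_t=t\cdot I$ in the Grassmannian of subspaces of $kQ$. It is a $\mathbb G_m$-stable ideal contained in $J^2$, and hence it is spanned by paths. The algebras $\Lambda_t=kQ/I_t$ form a flat family, and they have finite global dimension because $Q$ has no oriented cycles. Theorem \ref{thm:main} applies to $\Lambda_0$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $A$ be the path algebra of the quiver $1\to 2\to\dots\to n$ modulo all paths of length $r$, where $n\geq 5$ and $r\geq 2$. For $i<j$, the $(i,j)$-entry of $C-C^T$ is, up to a global sign, $1$ if $j-i<r$ and $0$ otherwise. If $r\neq 3$, the Pfaffian of the submatrix on the vertices $1,2,3,4$ is $1$. If $r=3$, the same holds for the vertices $1,2,4,5$. Hence $\gdim A=3$ for all these Nakayama algebras, although both the length of their relations and their global dimension are unbounded.
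\end{example}

\begin{example}
Let $\Lambda$ be the Beilinson algebra of $\bP^n$ \cite{Beilinson}. Its quiver has vertices $0,\dots,n$, with arrows $x_0,\dots,x_n$ from each vertex to the next, and its relations are $x_ix_j=x_jx_i$. A fully faithful functor $D^b(\bP^n)\to D^b(X)$ forces $\dim X\geq n$ by \cite{Olander}, so $\gdim\Lambda=n$. Thus Theorem \ref{thm:main} does not extend to binomial relations, with any bound in place of three.

On the other hand, by Corollary \ref{cor:degeneration}, the algebra $\Lambda$ degenerates to one of geometric dimension at most three. The category $D^b(\bP^n)$ is therefore, for every $n$, a deformation of an admissible subcategory of the derived category of a rational threefold.
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).

\bibitem{Beilinson} A.~Beilinson, \emph{Coherent sheaves on $\bP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

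\bibitem{BR} P.~Belmans and T.~Raedschelders, \emph{Embeddings of algebras in derived categories of surfaces}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{Bondal} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR Izv. \textbf{34} (1990).

\bibitem{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR Izv. \textbf{35} (1990).

\bibitem{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{EL} A.~Elagin and V.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021).

\bibitem{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017).

\bibitem{Kuznetsov13} A.~Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

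\bibitem{Kuznetsov16} A.~Kuznetsov, \emph{Derived categories view on rationality problems}, in: Rationality problems in algebraic geometry, Lecture Notes in Math. \textbf{2172}, Springer, 2016.

\bibitem{LP} Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. \textbf{376} (2020).

\bibitem{Olander} N.~Olander, \emph{Fully faithful functors and dimension}, preprint, 2021.

\bibitem{Orlov15} D.~Orlov, \emph{Geometric realizations of quiver algebras}, Proc. Steklov Inst. Math. \textbf{290} (2015).

\bibitem{Orlov16} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, in: Algebraic and geometric topology, Lecture Notes in Math. \textbf{1126}, Springer, 1985.

\end{thebibliography}

\end{document}
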